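\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,bm,color,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Vreg}{V^{\operatorname{reg}}}
\newcommand{\term}[1]{{\color{blue}#1}}

\begin{document}

\title{Abelian integrals and primitive factorizations\\ of Coxeter elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Douvropoulos found a product formula for the number of factorizations
$c=w\cdot t_1\cdots t_k$ of a Coxeter element of a well-generated complex
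reflection group, in which $w$ has a given parabolic type and the $t_i$ are
reflections. His proof rests on Bessis' trivialization theorem, which in turn
rests on a prior count of reduced reflection factorizations and on the
transitivity of the Hurwitz action.

We give a short proof that assumes none of these three results. Integrating one
meromorphic differential turns a factorization of $c$ into a line in the orbit
space of the group, and B\'ezout's theorem counts the lines.
\end{abstract}

\section{Introduction}

Hurwitz \cite{Hur91} studied branched coverings of the sphere through their
monodromies, which are factorizations in the symmetric group. The dictionary
between the two is Riemann's existence theorem, and it can also be used in the
opposite direction. The shortest factorizations of a long cycle into
transpositions correspond to polynomials with prescribed critical values, and
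these can be counted by B\'ezout's theorem \cite{Loo74,Arn96}. The outcome is the
type-$A$ case of the following formula (the terms are defined in
Section~\ref{sec:groups}).

\begin{thm}[{\cite{Del74}, \cite[Prop.~7.6]{Bes15}}]\label{thm:red}
A Coxeter element of an irreducible, well-generated complex reflection group $W$,
of rank $n$ and Coxeter number $h$, has exactly $h^n n!/|W|$ factorizations into
$n$ reflections.
\end{thm}

Deligne and Bessis obtained this number one type at a time. Uniform proofs came
later, for Weyl groups in \cite{Mic16} and for all real groups in
\cite{Dou23,CD22}. The argument of \cite{Dou23} also covers complex groups, given
the freeness theorem for their Hecke algebras, which is itself proved case by
case.

\subsubsection*{Lines in the orbit space}

Bessis \cite{Bes15} replaced polynomials by a family of parallel lines in the
orbit space $W\backslash V$. Each line meets the discriminant in $n$ points,
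counted with multiplicity, and the monodromy of $V\to W\backslash V$ around these
points is a factorization of a Coxeter element $c$. His \emph{trivialization
theorem} says that, once the points are prescribed, this is a bijection between
lines and length additive factorizations.

Its proof is indirect. For generic lines, surjectivity comes from the
transitivity of the Hurwitz action, and injectivity from comparing
Theorem~\ref{thm:red} with the degree of the Lyashko--Looijenga map. For complex
groups, Bessis checks both the transitivity and the count case by case, partly by
computer. The other lines are then reached by degeneration.

\subsubsection*{Main Theorem}

Building on the trivialization theorem and on Ripoll's work \cite{Rip12},
Douvropoulos extended Theorem~\ref{thm:red} as follows.

\begin{thm}[{\cite[\S5.3]{Dou18}}]\label{thm:main}
Let $W\le\operatorname{GL}(V)$ be an irreducible, well-generated complex
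reflection group with Coxeter number $h$, let $c$ be a Coxeter element, and let
$Z$ be a flat of dimension $k$. The number of factorizations
$c=w\cdot t_1\cdots t_k$ in $W$, where the $t_i$ are reflections and $V^w$ lies in
the $W$-orbit of $Z$, is
\[
\frac{h^k\,k!}{[N_W(Z):W_Z]}.
\]
Each of them is length additive, and its first factor $w$ is a Coxeter element of
the parabolic subgroup that fixes $V^w$ pointwise.
\end{thm}

By the last sentence, these are exactly the \emph{primitive factorizations of type
$[Z]$} of \cite{Dou18}. Theorem~\ref{thm:red} is the case $Z=V$.

\begin{example}
Let $W=G(r,1,2)$ with $r\ge2$, so that $h=2r$. Both orbits of one-dimensional
flats have $[N_W(Z):W_Z]=r$, so each should contribute two factorizations. Let $s$
swap the coordinates, and put $d=\operatorname{diag}(e^{2\pi\sqrt{-1}/r},1)$,
$d'=sds$ and $s'=dsd^{-1}$. For $c=ds$, the factorizations are $d\cdot s$ and
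$d'\cdot s'$ for one orbit, and $s\cdot d'$ and $s'\cdot d$ for the other.
\end{example}

Our aim is a simpler proof of Theorem~\ref{thm:main}, and the new step is to
\emph{construct} the line that belongs to a factorization. The factorization
defines a Galois covering $C$ of the sphere. We integrate a $V$-valued meromorphic
differential on $C$ whose poles lie over $\infty$. Because the fixed spaces of the
factors are in general position, the constant of integration can be chosen so that
the integral is an equivariant map from $C$ to $V$, defined away from the poles.
By Liouville's theorem, its image in $W\backslash V$ is a line.

This treats generic and degenerate lines at once. It needs no Hurwitz action, no
prior enumeration, no braid group of $W$, and no analysis of the tangent cones of
the discriminant. The classification enters only through the standard facts on
well-generated groups in Proposition~\ref{prop:facts}, which the earlier proof
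uses as well.

\subsubsection*{Earlier work}

The lines and their monodromy are due to Bessis, after Looijenga and Lyashko. The
B\'ezout count on the flat $Z$ in Section~\ref{sec:count} is that of
\cite{Dou18}, and so is the use of $V^c=0$ to close the chain of inequalities
\eqref{eq:chain}. Integrating differentials of the second kind is Riemann's way of
producing meromorphic functions, and recovering a point of a parameter space from
monodromy data is a familiar theme for Frobenius manifolds \cite{Dub96}. The
linear algebra in Proposition~\ref{prop:riemann} is an equality case of Scott's
inequality \cite{Sco77}. We have not seen that proposition in the literature.

There are other routes to the formula. For real groups, it follows from the
case-by-case results of \cite{KM10}, and a $q$-refinement is obtained by a
recursion in \cite[\S12]{DJV23}. For all well-generated groups, it can be
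extracted from the weighted enumeration of \cite[Thm.~1]{CD23}, which is proved by
character computations through the classification.

\subsubsection*{Summary}

Section~\ref{sec:groups} collects the background and proves a local estimate for
the discriminant. In Section~\ref{sec:geometric} we pass from lines to
factorizations, and in Section~\ref{sec:triv} we go back.
Section~\ref{sec:count} contains the count.

\section{Complex reflection groups and their discriminants}\label{sec:groups}

See \cite{LT09} for the general theory. Let $V\cong\CC^n$, and let
$W\le\operatorname{GL}(V)$ be a finite group generated by \term{reflections}, that
is, by elements $t$ whose fixed space $V^t$ is a hyperplane. For each such
hyperplane $H$, let $\alpha_H$ be a linear form that defines it and $e_H$ the order
of its pointwise stabilizer. A \term{flat} $Z$ is an intersection of reflecting
hyperplanes ($V$ included). We write $W_Z$ and $N_W(Z)$ for its pointwise and
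setwise stabilizers, and $[Z]$ for its $W$-orbit.

Let $Z(x)$ be the smallest flat that contains the point $x$. By Steinberg's
theorem, the stabilizer $W_x$ is generated by the reflections that fix $x$, so that
$W_x=W_{Z(x)}$. These are the \term{parabolic subgroups}. In particular, $W$ acts
freely on the complement $\Vreg$ of the reflecting hyperplanes.

The \term{length} $\ell(g)$ is the least number of reflections with product $g$. A
factorization of $g$ is \term{length additive} if the lengths of its factors add up
to $\ell(g)$. Since $V^g\cap V^{g'}\subseteq V^{gg'}$, we have
\begin{equation}\label{eq:subadd}
\codim V^{gg'}\le\codim V^g+\codim V^{g'},
\qquad\text{and hence}\qquad \codim V^g\le\ell(g).
\end{equation}

The invariant ring of $W$ is freely generated by homogeneous polynomials
$f_1,\dots,f_n$, of degrees $d_1\le\dots\le d_n$. The map
$\rho=(f_1,\dots,f_n):V\to\CC^n$ is proper and surjective, and its fibers are the
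$W$-orbits. The \term{discriminant} is the polynomial $\Delta$ defined by
\[
\Delta\circ\rho=\delta_W:=\prod_H\alpha_H^{e_H}.
\]
Over $\{\Delta\ne0\}$, the map $\rho$ is a locally biholomorphic covering, with
total space $\Vreg$ and deck group $W$.

An irreducible group $W$ is \term{well-generated} if $n$ reflections suffice to
generate it. Its \term{Coxeter number} is then $h:=d_n$. Put
$\zeta_m=e^{2\pi\sqrt{-1}/m}$. A \term{Coxeter element} is an element with a
$\zeta_h$-eigenvector in $\Vreg$; it has order $h$, because the action on $\Vreg$
is free. In a direct product of such groups, a Coxeter element is a product of
Coxeter elements, one from each factor.

\begin{prop}\label{prop:facts}
Let $W$ be irreducible and well-generated.
\begin{enumerate}[(a)]
\item The polynomial $\delta_W$ has degree $nh$.
\item Coxeter elements exist, and every Coxeter element $c$ has $V^c=0$.
\item For each $x\in V$ there are decompositions
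$V=Z(x)\oplus V_1\oplus\dots\oplus V_r$ and $W_x=W_1\times\dots\times W_r$, where
$W_j$ acts on $V_j$ as an irreducible well-generated group, and trivially on the
other summands.
\end{enumerate}
\end{prop}

Part (a) is the sum of the Orlik--Solomon relations $d_i+d_i^*=h$ between degrees
and codegrees \cite[Thm.~2.4]{Bes15}. Part (b) follows from these relations by
Springer theory \cite[\S2 and Lem.~7.2]{Bes15}. Part (c) is
\cite[Lem.~2.7]{Bes15}; it is what gives a meaning to Coxeter elements of
parabolic subgroups. For non-real groups, the relations and (c) were read off from
the classification.

\subsection{A family of parallel lines}

From now on $W$ is irreducible and well-generated. We fix a Coxeter element $c$
and a vector $v\in\Vreg$ with $cv=\zeta_hv$, scaled so that $\delta_W(v)=1$, and we
put $\xi=\rho(v)$. From $f_j(v)=f_j(cv)=\zeta_h^{d_j}f_j(v)$ we see that
\begin{equation}\label{eq:xi}
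\xi_j=0\quad\text{unless}\quad d_j=h.
\end{equation}
The lines that we use are $u\mapsto p+u\xi$, for $p\in\CC^n$. Give $p_j$ the weight
$d_j$ and $u$ the weight $h$. By \eqref{eq:xi} and
Proposition~\ref{prop:facts}(a), the polynomial $\Delta(p+u\xi)$ is weighted
homogeneous of degree $nh$. As $\Delta(\xi)=1$, it has the form
\begin{equation}\label{eq:D}
D_p(u):=\Delta(p+u\xi)=u^n+A_1(p)\,u^{n-1}+\dots+A_n(p),
\end{equation}
where $A_j\circ\rho$ is a homogeneous polynomial on $V$ of degree $jh$.

\subsection{The discriminant along a curve}

The next lemma is all the local geometry we need.

\begin{lem}\label{lem:local}
Let $\varphi(s)$ be a $V$-valued holomorphic function near $s=0$, with
$\delta_W\circ\varphi\not\equiv0$. Suppose that $\varphi(\zeta_ms)=g\varphi(s)$ for
some $m\ge1$ and $g\in W$, and put $x=\varphi(0)$. Then $g\in W_x$, and
\[
\ord_{s=0}\delta_W(\varphi(s))\ \ge\ m\cdot\codim Z(x).
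\]
If equality holds, then $g$ is a Coxeter element of $W_x$.
\end{lem}

\begin{proof}
Setting $s=0$ gives $gx=x$. Decompose $V$ and $W_x$ as in
Proposition~\ref{prop:facts}(c), and let $n_j$ and $h_j$ be the rank and the
Coxeter number of $W_j$. Let $\varphi_j$ be the component of $\varphi$ in $V_j$.
The forms $\alpha_H$ with $x\notin H$ do not vanish at $x$, so
\[
\ord\delta_W(\varphi)=\sum_{j=1}^r\ord\delta_{W_j}(\varphi_j).
\]
In particular $\varphi_j\not\equiv0$. Since $\varphi_j(0)=0$, we may write
$\varphi_j(s)=v_js^{m_j}+\cdots$ with $v_j\ne0$ and $m_j\ge1$. Comparing leading
terms gives $gv_j=\zeta_m^{m_j}v_j$.

Some basic invariant of $W_j$ is nonzero at $v_j$. Its degree $d\le h_j$ then
satisfies $\zeta_m^{dm_j}=1$, whence $h_jm_j\ge dm_j\ge m$. As $\delta_{W_j}$ is
homogeneous of degree $n_jh_j$, we get
\[
\ord\delta_{W_j}(\varphi_j)\ \ge\ n_jh_jm_j\ \ge\ n_jm.
\]
Summing over $j$ gives the inequality. Equality forces $\delta_{W_j}(v_j)\ne0$ and
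$m_j/m=1/h_j$ for all $j$. This says that $v_j$ is a regular
$\zeta_{h_j}$-eigenvector of the component of $g$ in $W_j$.
\end{proof}

\section{Geometric factorizations and their realizations}\label{sec:geometric}

Fix distinct points $a_0,\dots,a_k\in\CC$, with $k\ge0$ arbitrary. Let $U$ be their
complement in $\CC$, with a real basepoint $u_*>\max|a_i|$. Choose the usual free
generators $\gamma_0,\dots,\gamma_k$ of $\pi_1(U,u_*)$. The loop $\gamma_i$ follows
a path $\beta_i$ towards $a_i$, turns once counterclockwise around $a_i$, and comes
back. The product $\gamma_0\cdots\gamma_k$, traversed from left to right, is
homotopic to the counterclockwise circle $|u|=u_*$.

We write $\varphi^\gamma$ for the analytic continuation of a germ $\varphi$ along a
loop $\gamma$. If $\varphi^\gamma=g\varphi$ and $\varphi^{\gamma'}=g'\varphi$, then
$\varphi^{\gamma\gamma'}=gg'\varphi$.

\begin{defn}
A \term{realization} of a tuple $\bm g=(g_0,\dots,g_k)\in W^{k+1}$ is a $V$-valued
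holomorphic germ $\varphi$ at $u_*$ that continues along every path in $U$ and has
the following properties.
\begin{enumerate}[(R1)]
\item $\varphi^{\gamma_i}=g_i\varphi$ for all $i$.
\item The branches of $\varphi$ are bounded near each $a_i$.
\item The germ $\varphi(u)-u^{1/h}v$, with $u^{1/h}$ positive at $u_*$, stays
bounded when it is continued in the region $|u|\ge u_*$.
\end{enumerate}
\end{defn}

For the symmetric group, the coordinates of a realization will be the roots of a
polynomial whose constant term varies with $u$. In general, we will match both of
the following sets with the realizations:
\begin{align*}
P&=\{p\in\CC^n:\ D_p\text{ has no zero in }U\},\\
F&=\Big\{\bm g\in W^{k+1}:\ g_0\cdots g_k=c\ \text{ and }\
\sum_i\codim V^{g_i}=n\Big\}.
\end{align*}

\begin{prop}\label{prop:line}
Let $\varphi$ be a realization of $\bm g$. Then $\bm g\in F$, and
$\rho(\varphi(u))=p+u\xi$ for a unique $p\in P$. Moreover, for each $i$ there is a
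point $x_i\in\rho^{-1}(p+a_i\xi)$ such that $g_i$ is a Coxeter element of
$W_{x_i}$, and
\[
V^{g_i}=Z(x_i),\qquad \ord_{a_i}D_p=\codim V^{g_i}.
\]
\end{prop}

\begin{proof}
Put $g=g_0\cdots g_k$. One turn around the circle $|u|=u_*$ takes $\varphi$ to
$g\varphi$ and $u^{1/h}$ to $\zeta_hu^{1/h}$. So (R3) gives $gv=\zeta_hv=cv$, and
$g=c$ because $v\in\Vreg$.

Each function $f_j\circ\varphi$ is single-valued by (R1), and extends to an entire
function by (R2). By (R3) and \eqref{eq:xi}, for large $|u|$,
\[
f_j(\varphi(u))=u^{d_j/h}f_j(v)+O\big(|u|^{(d_j-1)/h}\big)
=u\xi_j+O\big(|u|^{1-1/h}\big).
\]
By Liouville's theorem, $f_j(\varphi(u))-u\xi_j$ is a constant $p_j$. Thus
$\rho(\varphi(u))=p+u\xi$ and $\delta_W(\varphi(u))=D_p(u)$.

Now continue $\varphi$ along $\beta_i$, and let $m$ be the order of $g_i$. Near
$a_i$, this branch is a bounded single-valued function of $s=(u-a_i)^{1/m}$, so it
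is holomorphic at $s=0$. Let $x_i$ be its value there. Replacing $s$ by $\zeta_ms$
multiplies the branch by $g_i$, so Lemma~\ref{lem:local} gives $g_i\in W_{x_i}$ and
$\ord_{a_i}D_p\ge\codim Z(x_i)$. Since $g_i$ fixes $Z(x_i)$ pointwise,
\eqref{eq:subadd} yields
\begin{equation}\label{eq:chain}
n=\deg D_p\ \ge\ \sum_i\ord_{a_i}D_p\ \ge\ \sum_i\codim Z(x_i)\ \ge\
\sum_i\codim V^{g_i}\ \ge\ \codim V^c=n.
\end{equation}
Equality therefore holds throughout, and term by term. The first equality says that
$p\in P$. The second, by Lemma~\ref{lem:local}, says that $g_i$ is a Coxeter
element of $W_{x_i}$. The third says that $V^{g_i}=Z(x_i)$, and the fourth that
$\bm g\in F$.
\end{proof}

\begin{prop}\label{prop:lift}
For each $p\in P$ there is exactly one pair $(\bm g,\varphi)$ such that $\varphi$ is
a realization of $\bm g$ and $\rho(\varphi(u))=p+u\xi$.
\end{prop}

\begin{proof}
Let $\sigma$ be the local holomorphic inverse of $\rho$ with $\sigma(\xi)=v$. For
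large $|u|$, put
\[
\varphi(u)=u^{1/h}\cdot
\sigma\big(\xi_1+u^{-d_1/h}p_1,\ \dots,\ \xi_n+u^{-d_n/h}p_n\big).
\]
Then $\varphi(u)=u^{1/h}v+O(1)$, and $\rho(\varphi(u))=p+u\xi$ by homogeneity and
\eqref{eq:xi}. Over $U$ the line avoids $\{\Delta=0\}$, and $\rho$ is a covering
there. So $\varphi$ continues along the real axis to a germ at $u_*$, which
satisfies (R3), and from there along every path in $U$.

The lifts of the line near $u_*$ are the distinct germs $w\varphi$, for $w\in W$.
Hence (R1) holds for a unique tuple $\bm g$, and (R2) holds because $\rho$ is
proper. Finally, $w\varphi$ satisfies (R3) only if $wv=v$, that is, only if $w=1$.
\end{proof}

\section{The trivialization theorem via abelian integrals}\label{sec:triv}

We use two classical facts about Riemann surfaces \cite[\S8 and \S18]{For81}.
First, a finite connected covering of $U$ extends, together with its deck
transformations, to a branched covering of $\mathbb P^1$ by a compact Riemann
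surface. Second, let $s$ be a local coordinate centered at a point $q$ of a compact
Riemann surface. Then there is a meromorphic $1$-form $\eta$, holomorphic away from
$q$, such that $\eta-d(1/s)$ is holomorphic at $q$.

\begin{prop}\label{prop:riemann}
Every $\bm g\in F$ has exactly one realization.
\end{prop}

\begin{proof}
\textbf{The surface.} Let $G\le W$ be generated by the $g_i$, and let
$\mu:\pi_1(U,u_*)\to G$ be the homomorphism with $\mu(\gamma_i)=g_i$. The covering
of $U$ that belongs to $\ker\mu$ extends to a branched covering
$\pi:C\to\mathbb P^1$, with $C$ compact and connected. Fix a point $o\in C$ over
$u_*$, and use $\pi$ to identify germs at $o$ with germs at $u_*$. Let $G$ act on
$C$ by deck transformations, so that the lift of a loop $\gamma$ that starts at $o$
ends at $\mu(\gamma)o$. Then (R1) says that $\varphi$ extends to a $G$-equivariant
holomorphic map $\pi^{-1}(U)\to V$.

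Let $q$ be the point over $\infty$ reached by lifting the ray $[u_*,\infty)$ from
$o$. The circle $|u|=u_*$ has monodromy $c$, which has order $h$. So the stabilizer
of $q$ is $\langle c\rangle$, the function $u^{-1/h}$ is a local coordinate at $q$,
and $c^*u^{1/h}=\zeta_hu^{1/h}$.

\smallskip\noindent\textbf{Uniqueness.} The difference of two realizations is
bounded near the points over the $a_i$ by (R2), near $q$ by (R3), and near the
other points over $\infty$ by equivariance. It therefore extends holomorphically to
$C$, and is constant. By equivariance, the constant lies in $V^c=0$.

\smallskip\noindent\textbf{Existence.} Take a meromorphic $1$-form $\eta$ on $C$
whose only pole is at $q$, with principal part $d(u^{1/h})$. Define the $V$-valued
form
\[
\omega=\frac1h\sum_{g\in G}(g^{-1}v)\,g^*\eta .
\]
It satisfies $g^*\omega=g\,\omega$ for all $g\in G$, and its poles lie over
$\infty$. Only the $h$ terms with $g\in\langle c\rangle$ have a pole at $q$, and
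each of them has principal part $v\,d(u^{1/h})$. So $\omega-v\,d(u^{1/h})$ is
holomorphic at $q$.

Let $\psi$ be a primitive of $\omega$ near $o$. It continues along every path in
$U$. Since $g_i^*\omega=g_i\,\omega$, the difference $\psi^{\gamma_i}-g_i\psi$ is
constant. The form $\omega$ is holomorphic at the points over $a_i$, so $\psi$ and
$\psi^{\gamma_i}$ tend to one and the same limit $y_i\in V$ as $u\to a_i$ along
$\beta_i$. This evaluates the constant as $y_i-g_iy_i$, so that
\begin{equation}\label{eq:affine}
\psi^{\gamma_i}-y_i=g_i(\psi-y_i).
\end{equation}
Now consider the natural linear map
\[
V\longrightarrow V/V^{g_0}\oplus\dots\oplus V/V^{g_k}.
\]
Its kernel is contained in $V^c=0$, and both sides have dimension $n$ because
$\bm g\in F$. It is therefore surjective, so there is a $y\in V$ with
$y_i-y\in V^{g_i}$ for every $i$. Put $\varphi=\psi-y$. By \eqref{eq:affine},
\[
\varphi^{\gamma_i}=g_i(\psi-y_i)+(y_i-y)=g_i(\psi-y_i)+g_i(y_i-y)=g_i\varphi,
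\]
which is (R1). Finally, $d\varphi=\omega$ is holomorphic over $\CC$, and
$d(\varphi-u^{1/h}v)$ is holomorphic at $q$. These give (R2) and (R3).
\end{proof}

Propositions~\ref{prop:line} and~\ref{prop:lift} match $P$ with the pairs
$(\bm g,\varphi)$, and Propositions~\ref{prop:line} and~\ref{prop:riemann} match
these pairs with $F$. Since each fiber of $\rho$ is a single $W$-orbit, we have
proved the following form of Bessis' theorem \cite[Thm.~7.20]{Bes15}.

\begin{thm}\label{thm:triv}
There is a bijection $P\to F$, $p\mapsto(g_0,\dots,g_k)$, with the following
properties. Each $g_i$ is a Coxeter element of the parabolic subgroup that fixes
$V^{g_i}$ pointwise, and for every $x\in\rho^{-1}(p+a_i\xi)$,
\[
V^{g_i}\in[Z(x)]\qquad\text{and}\qquad\ord_{a_i}D_p=\codim V^{g_i}.
\]
\end{thm}

Given any $z\in V$, we may apply this to $p=\rho(z)$, taking $a_0=0$ and letting the
other $a_i$ be the distinct nonzero roots of $D_p$. We obtain
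\begin{equation}\label{eq:order}
\ord_{u=0}D_{\rho(z)}(u)=\codim Z(z)\qquad\text{for all }z\in V.
\end{equation}

\section{Enumeration of primitive factorizations}\label{sec:count}

We use B\'ezout's theorem in the following form \cite[Thm.~5.1.5]{LZ04}. Let
$b_1,\dots,b_k$ be homogeneous polynomials of positive degrees on $\CC^k$, whose
only common zero is the origin. Then, over a dense Zariski-open set, the fibers of
the map $(b_1,\dots,b_k):\CC^k\to\CC^k$ consist of exactly $\prod_j\deg b_j$ points.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Points of $Z$.} For $z\in Z$ we have $Z(z)\subseteq Z$. So \eqref{eq:D} and
\eqref{eq:order} give
\[
D_{\rho(z)}(u)=u^{n-k}\big(u^k+b_1(z)\,u^{k-1}+\dots+b_k(z)\big),
\]
where $b_j=A_j\circ\rho|_Z$ is homogeneous of degree $jh$. If all the $b_j$ vanish
at $z$, then $\codim Z(z)=n$ by \eqref{eq:order}, so $z=0$. By B\'ezout's theorem,
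we may choose a polynomial $Q(u)=(u-a_1)\cdots(u-a_k)$ with distinct nonzero roots
such that the set
\[
S=\big\{z\in Z:\ D_{\rho(z)}(u)=u^{n-k}Q(u)\big\}
\]
has exactly $h\cdot2h\cdots kh=h^kk!$ elements.

\smallskip\noindent\textbf{Lines.} Let $z\in S$. Since $Q(0)\ne0$, equation
\eqref{eq:order} gives $Z(z)=Z$. So $z$ has stabilizer $W_Z$, and for $g\in W$ we
have $gz\in S$ if and only if $gZ=Z$. Hence
\[
|\rho(S)|=\frac{h^kk!}{[N_W(Z):W_Z]}.
\]

\smallskip\noindent\textbf{Factorizations.} Apply Theorem~\ref{thm:triv} to the
points $a_0=0,a_1,\dots,a_k$, noting that $\rho(S)\subseteq P$. The tuple that
belongs to a point of $\rho(S)$ has $V^{g_0}\in[Z]$, and $\codim V^{g_i}=1$ for
$i\ge1$. So it is one of the factorizations to be counted.

Conversely, any such factorization $(w,t_1,\dots,t_k)$ lies in $F$, because
$(n-k)+k=n$. The corresponding point $p\in P$ has $D_p(u)=u^{n-k}Q(u)$. If
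$\rho(x)=p$, then $Z(x)\in[V^w]=[Z]$, so some $W$-translate of $x$ lies in $Z$, and
hence in $S$. Thus the factorizations are in bijection with $\rho(S)$, which proves
the formula. Theorem~\ref{thm:triv} also shows that $w$ is a Coxeter element of the
parabolic subgroup that fixes $V^w$.

\smallskip\noindent\textbf{Lengths.} For $Z=V$ we have $w=1$, and the number just
computed is positive. So $c$ is a product of $n$ reflections, and $\ell(c)=n$ by
\eqref{eq:subadd}. The same holds in each irreducible factor of a parabolic
subgroup. Therefore, for any $Z$, the element $w$ is a product of
$\codim V^w=n-k$ reflections, and $\ell(w)=n-k$ by \eqref{eq:subadd}. So
$\ell(w)+k=\ell(c)$, as claimed.
\end{proof}

\begin{remark}
The case $Z=V$ derives Theorem~\ref{thm:red} from the degree of the
Lyashko--Looijenga map, whereas \cite{Bes15} computes the two numbers separately
and observes that they agree. A geometric proof of this agreement, valid in all
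types, is asked for in \cite[\S4.2.1]{Dou18}. The argument above gives one, taking
Proposition~\ref{prop:facts} as known.
\end{remark}

\begin{thebibliography}{DJV23}

\bibitem[Arn96]{Arn96} V.~I. Arnold, \emph{Topological classification of
trigonometric polynomials and combinatorics of graphs with an equal number of
vertices and edges}, Funct. Anal. Appl. \textbf{30} (1996), 1--14.

\bibitem[Bes15]{Bes15} D.~Bessis, \emph{Finite complex reflection arrangements are
$K(\pi,1)$}, Ann. of Math. \textbf{181} (2015), 809--904.

\bibitem[CD22]{CD22} G.~Chapuy and T.~Douvropoulos, \emph{Counting chains in the
noncrossing partition lattice via the $W$-Laplacian}, J. Algebra \textbf{602}
(2022), 381--404.

\bibitem[CD23]{CD23} G.~Chapuy and T.~Douvropoulos, \emph{Coxeter factorizations
with generalized Jucys--Murphy weights and Matrix Tree theorems for reflection
groups}, Proc. Lond. Math. Soc. \textbf{126} (2023); arXiv:2012.04519.

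\bibitem[Del74]{Del74} P.~Deligne, letter to E.~Looijenga, 1974.

\bibitem[Dou18]{Dou18} T.~Douvropoulos, \emph{Lyashko--Looijenga morphisms and
primitive factorizations of Coxeter elements}, arXiv:1808.10395 (section numbers
refer to the revised version).

\bibitem[Dou23]{Dou23} T.~Douvropoulos, \emph{On enumerating factorizations in
reflection groups}, Algebr. Comb. \textbf{6} (2023), 359--385.

\bibitem[DJV23]{DJV23} T.~Douvropoulos and M.~Josuat-Verg\`es, \emph{The generalized
cluster complex: refined enumeration of faces and related parking spaces}, SIGMA
\textbf{19} (2023), 069.

\bibitem[Dub96]{Dub96} B.~Dubrovin, \emph{Geometry of 2D topological field
theories}, in Lecture Notes in Math. 1620, Springer, 1996, 120--348.

\bibitem[For81]{For81} O.~Forster, \emph{Lectures on Riemann Surfaces}, Grad. Texts
in Math. 81, Springer, 1981.

\bibitem[Hur91]{Hur91} A.~Hurwitz, \emph{Ueber Riemann'sche Fl\"achen mit gegebenen
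Verzweigungspunkten}, Math. Ann. \textbf{39} (1891), 1--60.

\bibitem[KM10]{KM10} C.~Krattenthaler and T.~W. M\"uller, \emph{Decomposition
numbers for finite Coxeter groups and generalised non-crossing partitions}, Trans.
Amer. Math. Soc. \textbf{362} (2010), 2723--2787.

\bibitem[LZ04]{LZ04} S.~K. Lando and A.~K. Zvonkin, \emph{Graphs on Surfaces and
Their Applications}, Springer, 2004.

\bibitem[LT09]{LT09} G.~I. Lehrer and D.~E. Taylor, \emph{Unitary Reflection
Groups}, Cambridge University Press, 2009.

\bibitem[Loo74]{Loo74} E.~Looijenga, \emph{The complement of the bifurcation variety
of a simple singularity}, Invent. Math. \textbf{23} (1974), 105--116.

\bibitem[Mic16]{Mic16} J.~Michel, \emph{Deligne--Lusztig theoretic derivation for
Weyl groups of the number of reflection factorizations of a Coxeter element}, Proc.
Amer. Math. Soc. \textbf{144} (2016), 937--941.

\bibitem[Rip12]{Rip12} V.~Ripoll, \emph{Lyashko--Looijenga morphisms and submaximal
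factorizations of a Coxeter element}, J. Algebraic Combin. \textbf{36} (2012),
649--673.

\bibitem[Sco77]{Sco77} L.~L. Scott, \emph{Matrices and cohomology}, Ann. of Math.
\textbf{105} (1977), 473--492.

\end{thebibliography}

\end{document}
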